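\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the classification of Borromean rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calcut, Metcalf-Burton, Richard and Solus built uncountably many Borromean rays in $\R^3$ by stacking a tangle and its reflections, and classified the resulting triples of rays. Their proof rests on an irreducibility theorem, cut-and-paste arguments and a computer enumeration. We give a short proof that uses none of these and applies directly to homeomorphisms. Once the squares of the meridians are killed, the group of each tangle is finite. The tangles and their order can then be read from the finite subgroups of the group at infinity, and two linking numbers distinguish the reflections.
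\end{abstract}

\maketitle

\section{The theorem}

Three disjoint properly embedded rays in $\R^3$ are \emph{Borromean} if any two of them are ambient isotopic to radial rays, but no diffeomorphism of $\R^3$ makes all three radial.

\subsection*{The construction}
We use spherical coordinates: radius $r$, longitude $\theta$ and latitude $\varphi$. In the equatorial annulus of the shell $1\le r\le2$, draw the zigzag, piecewise linear in $(r,\theta)$, with vertices
\[
(1,0),\qquad(1.6,\ \pi/2),\qquad(1.4,\ -\pi/2),\qquad(2,0).
\]
This is strand $1$. Its rotations through $2\pi/3$ and $4\pi/3$ are strands $2$ and $3$. There are six crossings, each between a middle segment and an end segment. Lift the middle segments slightly north, so that they pass over (Figure~\ref{fig}). Smooth the strands and make them radial near their ends, keeping both the rotational symmetry and the symmetry
\begin{equation}\label{sym}
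(r,\theta,\varphi)\longmapsto(3-r,-\theta,\varphi).
\end{equation}
The shell with these three strands is the block $A$ of \cite{CMRS}, drawn symmetrically.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=-0.75cm,y=0.3cm,line cap=round]
\begin{scope}
\clip (-3.5,-5) rectangle (8.5,5);
\foreach \k in {-4,0,4,8}{
  \draw[thick] (\k,-5)--(\k+3,1);
  \draw[thick] (\k-3,-1)--(\k,5);}
\foreach \k in {-4,0,4,8}{
  \draw[white,line width=5pt,line cap=butt] (\k+2.25,0.75)--(\k-2.25,-0.75);
  \draw[thick] (\k+3,1)--(\k-3,-1);}
\end{scope}
\draw (8.5,-5)--(-3.5,-5) node[right]{$r=1$};
\draw (8.5,5)--(-3.5,5) node[right]{$r=2$};
\draw[dashed] (-3.5,-5)--(-3.5,5) (8.5,-5)--(8.5,5);
\node[above] at (0,0) {$x$};
\node[above] at (4,0) {$y$};
\node[above] at (8,0) {$z$};
\node[below] at (0,-5) {$1$};
\node[below] at (4,-5) {$2$};
\node[below] at (8,-5) {$3$};
\end{tikzpicture}
\caption{The block $A$, unrolled and seen from the north. The dashed sides are identified.}\label{fig}
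\end{figure}

The reflections \emph{bar}, $\varphi\mapsto-\varphi$, and \emph{star}, $r\mapsto3-r$, generate a group of four maps $s$ of the shell. The four images $s(A)$ are the \emph{blocks}. In every block, strand $k$ has its ends at longitude $2\pi(k-1)/3$. A map $s$ is determined by two \emph{signs}. The first is $-1$ if $s$ reverses orientation, and the second is $-1$ if $s$ exchanges the boundary spheres:
\[
\begin{array}{c|cccc}
s(B)&B&\overline B^{\,*}&\overline B&B^*\\ \hline
\text{signs of }s&(+,+)&(+,-)&(-,+)&(-,-)
\end{array}
\]
Given a sequence of blocks $B_1,B_2,\dots$, move $B_i$ radially to the shell $i\le r\le i+1$. The strands join up to form three rays $\tau=\tau_1\cup\tau_2\cup\tau_3$ in $\R^3$.

\begin{theorem}\label{main}
Let $\tau$ and $\sigma$ be given by the sequences of blocks $(B_i)$ and $(C_i)$. Let $\eps=\pm1$ and $\kappa\in\Sym_3$, and let $s$ have signs $(\eps,\sgn\kappa)$. The following are equivalent.
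\begin{enumerate}
\item[(a)] Some homeomorphism of $\R^3$ with orientation sign $\eps$ takes $\tau_k$ onto $\sigma_{\kappa(k)}$ for $k=1,2,3$.
\item[(b)] Some diffeomorphism does so.
\item[(c)] There is $d\in\Z$ such that $C_{i+d}=s(B_i)$ for all large $i$.
\end{enumerate}
\end{theorem}

In particular, an orientation preserving diffeomorphism $(\R^3,\tau)\to(\R^3,\sigma)$ exists if and only if $(B_i)$ shares a tail with $(C_i)$ or $(\overline{C_i}^{\,*})$. An orientation reversing one exists if and only if $(B_i)$ shares a tail with $(\overline{C_i})$ or $(C_i^*)$. This is the main theorem of Calcut, Metcalf-Burton, Richard and Solus \cite[Theorem~8.1]{CMRS}.

\subsection*{Previous proofs}
The first example of Borromean rays is due to Debrunner and Fox \cite{DF}. The proof of the classification in \cite{CMRS} has three parts.
\begin{enumerate}
\item The block $A$ is irreducible, that is, not a concatenation of two nontrivial tangles. This is a long case analysis of how a sphere meets an immersed annulus (\S\S4--6 there).
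\item Cut-and-paste arguments and irreducibility are used to isotope a diffeomorphism until, near infinity, it takes blocks to blocks (\S7).
\item The possible types of diffeomorphisms between blocks are determined by a computer count of homomorphisms from four tangle groups to $\Sym_6$ (\S3).
\end{enumerate}
The only later simplification I know of concerns part~(1). Collapsing the boundary spheres of $A$ gives Kinoshita's theta-curve. Calcut and Metcalf-Burton \cite{CM} show that this curve is prime by a criterion of Thurston, which they prove with the equivariant Dehn lemma. The analogue of part~(2) for finite concatenations is the prime decomposition theorem for theta-curves of Motohashi \cite{Mo} and Matveev--Turaev \cite{MT}. These results do not address part~(3).

\subsection*{What is new}
The proof below dispenses with all three parts. It uses no irreducibility or prime decomposition theorem, no Schoenflies theorem or Dehn lemma, and no computer. The given homeomorphism is never isotoped. Besides the Wirtinger presentation and van Kampen's theorem, we use only textbook facts about $\Alt_5$, the linking pairing and groups acting on trees. Each is stated where it is needed. The argument covers homeomorphisms at no extra cost. It also records the permutation $\kappa$, which is implicit in \cite{CMRS}. Section~\ref{cons} recovers the results of \cite{CMRS} on uncountability, chirality and Borromean hyperplanes.

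Several ingredients have a history. The orbifold group of Kinoshita's curve is known to be finite; see Kronheimer and Mrowka \cite[\S10.5]{KM}. We prove what we need by hand, and our relation~\eqref{torus} reflects Wolcott's observation \cite{Wo} that an edge of this curve lifts to the $(3,5)$ torus knot in a double branched cover. Using the groups of nested neighborhoods of a wild point goes back to Fox and Artin \cite{FA}. Detecting chirality by linking numbers in branched covers goes back to Seifert \cite{Sei}.

\section{The group of a block}

Let $X$ be a block, a boundary sphere of a block, or a \emph{tail} $E_n=\{r>n\}$, $n\ge1$, with its three strands. Let $G(X)$ be the fundamental group of the complement of the strands in $X$, modulo the squares of all meridians. For a sphere this is the Klein four-group $V=\{1,e_1,e_2,e_3\}$. In every case, the first homology of the complement is generated by three meridians, subject only to their sum being zero. So there is a homomorphism
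\[
v\colon G(X)\to V
\]
sending the meridians of strand $k$ to $e_k$. It follows that the groups of the two boundary spheres of a block $B$ embed in $G(B)$. We call their conjugates the \emph{inner} and the \emph{outer} subgroups of $G(B)$.

Let $x,y,z\in G(A)$ be the Wirtinger generators of the middle arcs of strands $1,2,3$. Strand $1$ passes first under $y$ and then under $z$, and similarly for the other strands in cyclic order. The meridians at the inner and outer ends are therefore
\begin{equation}\label{triples}
(yxy,\ zyz,\ xzx)\qquad\text{and}\qquad(zxz,\ xyx,\ yzy).
\end{equation}
The remaining Wirtinger relations, one for each boundary sphere, say that each triple has product $1$. The two products are cyclic permutations of one word, so
\[
\Gamma:=G(A)=\langle\, x,y,z\mid x^2=y^2=z^2=yxy\cdot zyz\cdot xzx=1\,\rangle .
\]
This agrees with the presentation in \cite[\S2.2]{CMRS}. The maps $s$ identify the group of every block with $\Gamma$.

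Recall that $\Alt_5$ is simple, that it has the presentation $\langle a,b\mid a^2=b^5=(ab)^3=1\rangle$, and that each of its automorphisms is conjugation by an element of $\Sym_5$.

\begin{lemma}\label{group}
The assignment
\[
x\mapsto(14)(25),\qquad y\mapsto(24)(35),\qquad z\mapsto(34)(15)
\]
defines a surjection $\rho\colon\Gamma\to\Alt_5$ whose kernel is a finite $2$-group. No subgroup of $\Gamma$ is both inner and outer.
\end{lemma}

\begin{proof}
The inner triple in \eqref{triples} goes to
\[
t=\bigl((12)(34),\ (23)(14),\ (31)(24)\bigr),
\]
which has product $1$. So $\rho$ is well defined. The outer triple goes to the conjugate of $t$ by $(45)$. The centralizer of $t$ in $\Sym_5$ is the four-group that $t$ generates. In particular,
\begin{equation}\label{even}
\text{only even permutations centralize }t.
\end{equation}
Hence the two triples in \eqref{triples} are not conjugate in $\Gamma$. Nor are the subgroups they generate: conjugation preserves $v$, so it would have to match the triples entry by entry.

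Put $p=xy$ and $w=xzx$. Conjugation by $x$ inverts $p$ and exchanges $z$ and $w$. Conjugating the long relation by $x$, and then by $x$ again, we get
\[
p^2zp^{-1}wz=1,\qquad p^{-2}wpzw=1 .
\]
The first equation gives $w=w^{-1}=zp^2zp^{-1}$. The second then becomes $p^{-2}zp^2zp^2zp^{-1}=1$, that is,
\begin{equation}\label{torus}
(zp^2)^3=p^5 .
\end{equation}
The subgroup $H=\langle p,z\rangle$ contains $w$. So it is normalized by $x$ and has index at most $2$ in $\Gamma$. By \eqref{torus}, $c=p^5$ is central in $H$. The group $H/\langle c\rangle$ is generated by $z$ and $p^2$, which satisfy the defining relations of $\Alt_5$. Since $\rho(p)$ is a $5$-cycle, $\rho$ induces a nontrivial map $H/\langle c\rangle\to\Alt_5$. By simplicity this map is an isomorphism. Thus $\rho$ is onto and $H\cap\ker\rho=\langle c\rangle$.

Let $N=\ker\rho\cap\ker v$. Since $\ker v=[\Gamma,\Gamma]\subset H$, we have $N\subset\langle c\rangle$. So $N$ is cyclic, $z$ centralizes it, and $x$ inverts it. The automorphism $x\mapsto y\mapsto z\mapsto x$ of $\Gamma$ preserves $N$, because it corresponds under $\rho$ to conjugation by $(123)$. Hence $x$, like $z$, centralizes $N$. Therefore $|N|\le2$, and $|\ker\rho|$ divides $8$.
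\end{proof}

\section{Telling the four blocks apart}

Every oriented $3$-manifold $M$, compact or not, has a bilinear \emph{linking pairing} on the torsion subgroup of $H_1(M)$. If $a$ and $b$ are cycles representing torsion classes and $na=\partial F$ with $n>0$, then $\lk(a,b)=(F\cdot b)/n\in\Q/\Z$. The pairing is defined homologically, so an open topological embedding preserves it up to the orientation sign of the embedding. For closed $M$ it is nonsingular, by Poincar\'e duality.

Let $X$ be a block or a tail. The map $v$ defines a four-fold cover of $\Int X$, branched with index $2$ along the strands. This cover is an oriented $3$-manifold. Its fundamental group is $\ker v$, because filling in the branch lines kills exactly the squares of the meridians. An element $g\in G(X)$ of finite odd order lies in $\ker v$. Let $X_g$ be the further, unbranched, cover with fundamental group $\langle g\rangle$. Then $H_1(X_g)=\langle g\rangle$, and we put
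\[
\lambda(g)=\lk(g,g)\in\Q/\Z,\qquad\text{computed in }X_g .
\]
This function has three properties.

\medskip\noindent
\textbf{(L1)} \emph{If $k$ is prime to the order of $g$, then $\lambda(hg^kh^{-1})=k^2\lambda(g)$ for all $h\in G(X)$.}

Indeed, conjugation only changes the base point of the branched cover $X_g\to\Int X$, and the pairing is bilinear.

\medskip\noindent
\textbf{(L2)} \emph{If $X$ is a block, then $\lambda(g)$ has the same order as $g$.}

By Lemma~\ref{group}, $X_g$ is a finite cover, so it is the interior of a compact manifold. The four-fold branched cover of a boundary sphere has Euler characteristic $4\cdot(-1)+6=2$, so the boundary of this manifold consists of spheres. Capping them with balls changes neither $H_1$ nor the pairing. The pairing is therefore nonsingular.

\medskip\noindent
\textbf{(L3)} \emph{Let $Y$ also be a block or a tail. Let $j\colon\Int X\to\Int Y$ be an open topological embedding with orientation sign $\eps$, under which the preimage of strand $\kappa(k)$ is strand $k$ for each $k$. Then $j_*\colon G(X)\to G(Y)$ satisfies $vj_*=\kappa v$, where $\kappa e_k=e_{\kappa(k)}$. If $j_*$ is injective, then $\lambda j_*=\eps\lambda$.}

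Meridians are the generators of the local fundamental groups of the complement at points of the strands, so $j$ preserves them. This gives $j_*$, defined up to conjugation, and the first equation. If $j_*$ is injective, then $j_*^{-1}\langle j_*g\rangle=\langle g\rangle$. So $X_g$ is a component of the part of $Y_{j_*g}$ lying over the image of $j$. This open embedding $X_g\to Y_{j_*g}$ has sign $\eps$ and takes $g$ to $j_*g$.

\begin{lemma}\label{rigid}
Let $B$ and $C$ be blocks. Let $\beta\colon G(B)\to G(C)$ be an isomorphism that takes inner subgroups to inner subgroups and outer subgroups to outer subgroups. Suppose that $v\beta=\kappa v$ and $\lambda\beta=\eps\lambda$. Then $C=s(B)$, where $s$ has signs $(\eps,\sgn\kappa)$.
\end{lemma}

\begin{proof}
Write $B=s_1(A)$ and $C=s_2(A)$, and let $s_2s_1^{-1}$ have signs $(\eps',\delta)$. We must show that $\eps'=\eps$ and $\delta=\sgn\kappa$. By (L3), the automorphism $\alpha=(s_2)_*^{-1}\beta\,(s_1)_*$ of $\Gamma$ satisfies
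\[
v\alpha=\kappa v,\qquad\lambda\alpha=\eps\eps'\lambda .
\]
It takes inner subgroups to inner subgroups if $\delta=1$, and to outer subgroups if $\delta=-1$. Since $\Alt_5$ has no nontrivial normal $2$-subgroup, $\alpha$ preserves $\ker\rho$. So it acts on $\Alt_5$ as conjugation by some $u\in\Sym_5$. We compute $\sgn u$ in two ways.

First, $\alpha$ takes the $k$th entry of the inner triple to the $\kappa(k)$th entry of a conjugate of the inner triple (if $\delta=1$) or of the outer triple (if $\delta=-1$). So $utu^{-1}$ is obtained from $t$ by reordering the entries by $\kappa$, conjugating by $(45)$ if $\delta=-1$, and conjugating by an even permutation. Exchanging two entries of $t$ amounts to conjugating by one of $(12)$, $(23)$, $(13)$. By \eqref{even},
\[
\sgn u=\delta\,\sgn\kappa .
\]

Second, let $g\in\Gamma$ have order $q\in\{3,5\}$. By Lemma~\ref{group}, such elements exist and $\langle g\rangle$ is a Sylow subgroup. So $\alpha(g)$ is conjugate to some $g^k$, and (L1) and (L2) give
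\[
k^2\equiv\eps\eps'\pmod q .
\]
Taking $q=3$ shows that $\eps\eps'=1$. Taking $q=5$ then shows that $k\equiv\pm1\pmod 5$. So, up to an even permutation, $u$ conjugates the $5$-cycle $\rho(g)$ to itself or to its inverse. The permutations that do this are the ten symmetries of a pentagon, and they are all even. Hence $\sgn u=1$, and $\delta=\sgn\kappa$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Write $G_n(\tau)$ for the group of the tail $E_n$ with the strands of $\tau$, and put $\Gamma_i=G(B_i)$. Let $V_i\cong V$ be the group of the sphere between $B_i$ and $B_{i+1}$. It is outer in $\Gamma_i$ and inner in $\Gamma_{i+1}$. By van Kampen's theorem,
\[
G_n(\tau)=\Gamma_n*_{V_n}\Gamma_{n+1}*_{V_{n+1}}\Gamma_{n+2}*_{V_{n+2}}\cdots .
\]
We use the following standard facts about such amalgams \cite[\S I.1.2 and \S\S I.4.3--4.4]{Se}.
\begin{itemize}
\item The natural maps $\Gamma_i\to G_n(\tau)\to G_1(\tau)$, for $i\ge n$, are injective.
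\item The group $G_n(\tau)$ acts on a tree, and the quotient is a ray with vertices $n,n+1,\dots$. Call the image of a vertex its \emph{height}. The stabilizers of the vertices of height $i$ are the conjugates of $\Gamma_i$. The stabilizer of an edge is an outer subgroup at its lower end and an inner subgroup at its upper end.
\item Every finite subgroup fixes a vertex.
\end{itemize}
Edge stabilizers have order $4$, and $4<|\Gamma|<\infty$. So each subgroup of order $|\Gamma|$ fixes exactly one vertex and is its whole stabilizer. Two such subgroups are conjugate if and only if their vertices have the same height.

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(c)}]
Let $f$ be the homeomorphism. By compactness of closed balls, we can choose $m$ and then $n$ so that $f(E_n)\subset E_m\subset f(E_1)$. Then $f$ and $f^{-1}$ induce maps
\begin{equation}\label{factor}
G_n(\tau)\xrightarrow{\ f_*\ }G_m(\sigma)\longrightarrow G_1(\tau)
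\end{equation}
whose composite is the natural injection. So $f_*$ is injective. The subgroups $f_*\Gamma_i$, $i\ge n$, are pairwise non-conjugate, because the $\Gamma_i$ are pairwise non-conjugate in $G_1(\tau)$. Hence $f_*\Gamma_i$ is the stabilizer of a vertex $a_i$ of the tree of $G_m(\sigma)$, and the heights $h_i$ of these vertices are distinct.

The group $f_*V_i$ has order $4$ and fixes both $a_i$ and $a_{i+1}$. So it is the stabilizer of every edge on the geodesic from $a_i$ to $a_{i+1}$. If this geodesic went up twice in a row, or down twice in a row, then $f_*V_i$ would be both inner and outer at the vertex in between. Lemma~\ref{group} forbids this. So the geodesic goes alternately up and down. Since $h_{i+1}\ne h_i$, it follows that $h_{i+1}=h_i\pm1$.

A sequence of distinct positive integers with steps $\pm1$ can neither turn around nor decrease forever. Therefore
\[
h_i=i+d\qquad(i\ge n)
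\]
for some $d\in\Z$. Each of the alternating geodesics thus begins and ends with a step up. So $f_*V_i$ is outer at $a_i$ and inner at $a_{i+1}$.

For $i>n$, the restriction of $f_*$ to $\Gamma_i$, followed by a conjugation, is therefore an isomorphism $\beta\colon G(B_i)\to G(C_{i+d})$ that respects inner and outer subgroups. Apply (L3) to $f$ and to the inclusions of the two blocks in their tails, and apply (L1) to the conjugation. This gives $v\beta=\kappa v$ and $\lambda\beta=\eps\lambda$. By Lemma~\ref{rigid}, $C_{i+d}=s(B_i)$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(b)}]
The twelve isometries
\[
(r,\theta,\varphi)\longmapsto(r,\ \pm\theta+2\pi j/3,\ \pm\varphi)
\]
realize the twelve pairs $(\eps,\kappa)$. Rotation through $2\pi/3$ preserves every block. The reflection $\varphi\mapsto-\varphi$ takes each block $B$ to $\overline B$ and preserves the numbering of the strands. By \eqref{sym}, the reflection $\theta\mapsto-\theta$ takes each block $B$ to $B^*$ and transposes two strands. So the isometry realizing $(\eps,\kappa)$ replaces every $B_i$ by $s(B_i)$.

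It remains to see that deleting the first block of a sequence changes the rays by a diffeomorphism that preserves orientation and numbering. To do this, shorten each ray by sliding its endpoint along it until it reaches radius $2$. This is an ambient isotopy supported near three compact arcs. Then apply a radial diffeomorphism of $\R^3$ that equals $r\mapsto r-1$ for $r\ge2$.
\end{proof}

The implication (b)$\Rightarrow$(a) is trivial, so Theorem~\ref{main} is proved.

\section{Consequences}\label{cons}

Call two subsets of $\R^3$ \emph{equivalent} if a homeomorphism of $\R^3$ takes one to the other. Call a subset \emph{achiral} if an orientation reversing diffeomorphism of $\R^3$ preserves it.

\begin{corollary}\label{rays}
Every sequence of blocks gives Borromean rays, and these fall into continuum many equivalence classes. The rays are achiral if and only if the sequence has a tail $W\overline WW\overline W\cdots$ or $WW^*WW^*\cdots$. Here $W$ is a nonempty finite word in the blocks, and bar and star act letter by letter. There are infinitely many achiral classes.
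\end{corollary}

\begin{proof}
If a homeomorphism took $\tau$ to three radial rays $\sigma$, then \eqref{factor} would embed $G_n(\tau)$ in $G_m(\sigma)\cong V$, which is impossible. Deleting one strand from a block leaves a single clasp, that is, a two-string braid with one full twist. In a shell this braid is trivial relative to the boundary: swing one string around the back of the inner sphere. Doing this in all shells at once makes any two of the rays radial. So $\tau$ is Borromean.

By Theorem~\ref{main}, each equivalence class contains only countably many of the continuum many sequences. The theorem also shows that $\tau$ is achiral if and only if $B_{i+d}=s(B_i)$ for some $d$ and all large $i$, where $s$ is bar or star. Here $d\neq0$, since $s$ fixes no block, and we may take $d>0$, since $s^2=1$. This is the stated condition. Finally, the words $W=A^k$, $k\ge1$, give pairwise inequivalent achiral rays $W\overline WW\overline W\cdots$, because shifts and the maps $s$ preserve the eventual length of a run of equal blocks.
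\end{proof}

Let $\nu\tau$ be a smooth closed regular neighborhood of $\tau$. It is unique up to ambient isotopy, and each pair $(\nu\tau_k,\tau_k)$ is diffeomorphic to $(\R^2\times[0,\infty),\{0\}\times[1,\infty))$; see \cite[\S3]{CKS}. So $\partial\nu\tau$ consists of three properly embedded planes.

A family of planes is \emph{unknotted} if a diffeomorphism from $\R^3$ to hyperbolic space makes all of them totally geodesic. For two or three planes bordering a common region, this means that, up to diffeomorphism, they bound a regular neighborhood of radial rays. Three planes are \emph{Borromean hyperplanes} if they are knotted but any two of them are unknotted.

\begin{corollary}
The triples of planes $\partial\nu\tau$ are Borromean hyperplanes. They fall into continuum many equivalence classes, infinitely many of which are achiral.
\end{corollary}

\begin{proof}
Let $\sigma$ be any three disjoint smooth proper rays, and let a homeomorphism $f$ of $\R^3$ take $\partial\nu\tau$ to $\partial\nu\sigma$. Only one complementary region borders all three planes, so $f(\nu\tau)=\nu\sigma$. In the coordinates above, $f$ restricts on the boundary of each half-space to a homeomorphism $h$ of $\R^2$. Redefine $f$ on that half-space by
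\[
(\xi,\eta)\longmapsto\bigl(h(\xi)-\min(\eta,1)\,h(0),\ \eta\bigr).
\]
The result is a homeomorphism of $\R^3$ taking $\tau$ to $\sigma$. So inequivalent rays give inequivalent planes. Taking $\sigma$ radial shows that $\partial\nu\tau$ is knotted, by the proof of Corollary~\ref{rays}.

By uniqueness of regular neighborhoods, any two planes of $\partial\nu\tau$ are unknotted, and $\partial\nu\tau$ is achiral whenever $\tau$ is. Now apply Corollary~\ref{rays}.
\end{proof}

\end{document}
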